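\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\VPbar}{\overline{\mathsf{VP}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\row}{{\bar{\mathbf{v}}}}

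\title{An Elementary PSPACE Construction of a Robust Hitting Set\\ for Limits of Small Algebraic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbes and Shpilka proved that polynomial space suffices to construct a polynomial size hitting set for $\VPbar$, the class of limits of small algebraic circuits over the real or complex numbers. Their set is moreover \emph{robust}: every polynomial in the class takes on it a value that is not too small compared to its norm. We give a short and elementary proof of this theorem, with better robustness and with $O(\log r)$ bits per coordinate for polynomials of degree $r$.

We write down a single integer matrix of exponential size, whose rows are indexed by the candidate sets, and show that the row of smallest leverage score is a robust hitting set. This one argument both proves that the set exists and finds it. It needs no algebraic geometry, no anti-concentration inequality and no algorithm for systems of polynomial equations or inequalities. Beyond undergraduate mathematics, it uses only that integer arithmetic and characteristic polynomials can be computed in polylogarithmic space.
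\end{abstract}

\section{Introduction}\label{sec:intro}

How much machinery does it take to construct a hitting set for the limits of small algebraic circuits? A set $\cH$ \emph{hits} a class of polynomials if no nonzero member of the class vanishes on all of $\cH$. The class of interest here is $\VPbar$, which consists of the coefficient-wise limits of polynomials of small degree and small circuit size. Heintz and Schnorr \cite{HS80} showed that a random set of polynomial size hits this class, and Mulmuley \cite{Mul17}, motivated by Noether normalization, asked for a deterministic construction. The obstacle is that the constants in the approximating circuits may grow without bound, so a limit is not known to have a small circuit that an algorithm could search for.

Forbes and Shpilka \cite{FS18} gave a construction in $\PSPACE$. They introduced \emph{robust} hitting sets, on which every polynomial $f$ in the class attains a value of at least $\varepsilon$ times the norm of $f$, and observed that this property passes to limits. To prove that such sets exist they combine the Carbery--Wright inequality \cite{CW01}, a multivariate Markov inequality, bounds on the dimension and degree of the variety of easy polynomials, and a construction of $\varepsilon$-nets for varieties. To recognize such a set they use Canny's algorithm for the existential theory of the reals \cite{Can88}.

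A second proof, the simplest earlier one that we know of, is due to Guo, Saxena and Sinhababu \cite{GSS19}. It works over every field, but gives no robustness bound. Existence is taken from the Heintz--Schnorr theorem, and a candidate set is tested by solving an instance of \emph{approximate polynomial satisfiability} (APS). Their $\PSPACE$ algorithm for APS rests on a description of the closure of an image by approximate solutions, a random projection that is analyzed with projective geometry, Perron's degree bound for annihilators, and finally linear algebra in small space. Recently, following the work of Andrews, Garg and Schost on the Nullstellensatz \cite{AGS26}, three groups placed APS, and with it the testing of candidate sets, in the counting hierarchy \cite{BSTW26,AHPS26,AGOS26}. This better complexity bound calls on further tools, such as constant-depth circuits for resultants and Chow forms.

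These constructions share a plan: first prove that a good set exists, and then run a general decision procedure on the candidates. We show that both steps can be replaced by one count of the columns of a matrix. Of all the tools listed above we keep only linear algebra in small space.

\subsection{Our results}

Let $\|f\|_1$ be the sum of the absolute values of the coefficients of $f$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Given $n,s,r$, one can construct in space $\poly(n,s,r)$ a set $\cH\subset(0,1]^n$ of $\poly(n,s,r)$ points, whose coordinates are multiples of $1/(4r^2)$, such that
\[
\max_{\vv\in\cH}|f(\vv)|\;\ge\;(33nr)^{-r}\cdot\|f\|_1
\]
whenever $f$ is a limit of $n$-variate homogeneous polynomials of degree $r$ that have circuits of size $s$ over $\C$.
\end{theorem}

This is the main theorem of \cite{FS18} (Theorem 7.1 of the arXiv version), with a different algorithm and a better robustness parameter. Remark~\ref{rem:compare} compares the two statements, and Remark~\ref{rem:nonhom} treats polynomials that are not homogeneous. Like \cite{FS18}, we consider only the real and complex numbers. We do not recover the counting hierarchy bound, nor do we decide whether an arbitrary given set is a hitting set.

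\subsection{Sketch of proof}

We look for $k$ points in a grid $G$. Suppose that $f$ is very small, but nonzero, at $\vv\in G$, and that it is large at some short integer vector $\vu$. Then $f(\vv+t\vu)$ has a complex root $\alpha$ near $0$. On the grid points of this line, the function $\alpha/(\alpha-t)$ is a \emph{spike}: more than half of its squared norm sits at $\vv$. The spike has the form $g/f$, where $g$ is a polynomial of degree less than $r$ on each line in direction $\vu$. Such functions $g$ form a space of dimension at most $|G|/4$.

If $f$ is very small at each of $\vv_1,\ldots,\vv_k$, then the tensor product of the $k$ spikes is a function on $G^k$ with more than a $2^{-k}$ fraction of its squared norm at the single point $(\vv_1,\ldots,\vv_k)$. A small circuit has few parameters, so for a large enough polynomial $k$ all of these products, for all $f$ at once, lie in one explicit linear space of dimension at most $2^{k}(|G|/4)^k=2^{-k}|G|^k$. The magnitude of the constants in the circuits has no effect on this space. The orthogonal projection onto it has trace at most $2^{-k}|G|^k$, so one of its diagonal entries is at most $2^{-k}$. No function in the space has more than a $2^{-k}$ fraction of its squared norm at the corresponding tuple, and so this tuple is a robust hitting set.

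Several ingredients come from earlier work. Robustness, and its use for passing to limits, is from \cite{FS18}. Cutting the domain into parallel lines, in a direction on which the leading form does not vanish, is the idea of Moshkovitz's proof of the Schwartz--Zippel lemma \cite{Mos10}. Our dimension count is close in spirit to the bound of R\'onyai, Babai and Ganapathy on zero-patterns \cite{RBG01}. Small-space linear algebra on matrices of exponential size is used to compute annihilating polynomials in \cite{GSS19,KV20,CT23}. Universal circuits, polarization and leverage scores are standard. To our knowledge, the new step is the use of spikes to turn robustness into a statement about the diagonal of one projection.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves two standard lemmas. The core of the proof is in Sections~\ref{sec:spikes}--\ref{sec:robust}, which construct the spikes, define the matrix and locate a good row. Section~\ref{sec:space} explains how to compute this row, and Section~\ref{sec:main} states the algorithm and proves the main theorem.

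\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item $n,s,r\ge1$ are the number of variables, the circuit size and the degree.
\item A \emph{form} is a homogeneous polynomial of degree $r$ in $\C[\vx]=\C[x_1,\ldots,x_n]$, or zero. Limits of polynomials are taken coefficient-wise.
\item $L=4r^2$, and $G=\{1,\ldots,L\}^n$ is the grid.
\item $U=\{\vu\in\Z^n \mid 0<\sum_i|u_i|\le r\}$ is the set of directions. Note that $|U|\le(2r+1)^n\le|G|$.
\item A function $z$ on a finite set is viewed as a vector, and $\|z\|$ is its Euclidean norm. Standard unit vectors are denoted by $\ve_i$.
\end{itemize}

\subsection{Algebraic circuits}

A circuit computes a polynomial from variables and complex constants by addition and multiplication gates. Its size is its number of wires, so a circuit of size $s$ performs at most $s$ binary operations. Real circuits are a special case.

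\begin{definition}[Closure of small circuits]
$V(n,s,r)$ is the set of limits of forms that have circuits of size at most $s$.
\end{definition}

We use the usual generic computation (compare \cite{HS80,Raz10}), with one extra parameter that moves zeros off the grid.

\begin{lemma}[Universal circuit]\label{lem:universal}
In time $\poly(n,s,r)$ one can construct a circuit, with no constants other than $0$ and $1$, for a polynomial $\Psi(\vx,\vy)\in\Z[\vx,\vy]$ that is homogeneous of degree $r$ in $\vx$ and has the following property. Every $f\in V(n,s,r)$ is a limit of forms $\Psi(\vx,\vb)$, with $\vb$ complex, that have no zero in $G$.
\end{lemma}

\begin{proof}
Let $g_0=1$ and $g_i=x_i$ for $1\le i\le n$. For $n<j\le n+s+1$ let
\[
g_j=\Big(\sum_{i<j}y_{j,i}\,g_i\Big)\Big(\sum_{i<j}y'_{j,i}\,g_i\Big).
\]
By fixing its auxiliary variables, such a step can add or multiply any two constants or earlier results, or copy one of them. Hence every polynomial with a circuit of size at most $s$ is a specialization of $g_{n+s+1}$. Let $\Psi$ be $y_0x_1^r$ plus the part of $g_{n+s+1}$ of degree $r$ in $\vx$. Computing the parts of degrees $0,\ldots,r$ of each gate separately gives a circuit of size $\poly(n,s,r)$ for $\Psi$.

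If a form $f$ has a circuit of size at most $s$, then $f+b_0x_1^r$ is a specialization of $\Psi$ for every $b_0\in\C$. As $x_1\neq0$ on $G$, it has a zero in $G$ for only finitely many $b_0$. Letting $b_0\to0$ proves the property for $f$, and hence for all limits of such $f$.
\end{proof}

We fix this $\Psi$. Let $m$ be the number of variables in $\vy$, let $\sigma$ be the size of the circuit, and let $d=2^\sigma$, which bounds the degree of $\Psi$. Both $m$ and $\sigma$ are $\poly(n,s,r)$.

\subsection{Norms of polynomials}

Every form is large, relative to $\|f\|_1$, in one of our directions.

\begin{lemma}[Polarization]\label{lem:polar}
For every form $f$ there is $\vu\in U$ with $|f(\vu)|\ge r!\cdot n^{-r}\cdot\|f\|_1$.
\end{lemma}

\begin{proof}
Write $f=\sum c_{i_1\ldots i_r}x_{i_1}\cdots x_{i_r}$, summing over all $n^r$ index tuples, with $c$ symmetric in its indices. The coefficient of $t_1\cdots t_r$ in $f(t_1\ve_{i_1}+\cdots+t_r\ve_{i_r})$ is $r!\,c_{i_1\ldots i_r}$, and every other monomial of degree $r$ misses some $t_j$. Therefore
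\[
r!\,c_{i_1\ldots i_r}=2^{-r}\sum_{t\in\{\pm1\}^r}t_1\cdots t_r\cdot f(t_1\ve_{i_1}+\cdots+t_r\ve_{i_r}).
\]
The arguments of $f$ here lie in $U\cup\{0\}$, so $r!\,|c_{i_1\ldots i_r}|\le\max_{\vu\in U}|f(\vu)|$. Now sum over the index tuples.
\end{proof}

\section{Spikes from small values of polynomials}\label{sec:spikes}

A direction $\vu\in U$ partitions $G$ into maximal progressions $\va,\va+\vu,\va+2\vu,\ldots$, which we call \emph{$\vu$-lines}.

\begin{definition}[Low degree functions on lines]
For each $\vu$-line, with first point $\va$, and each $0\le j<r$, consider the function $G\to\Z$ that equals $t^j$ at the point $\va+t\vu$ of this line (where $0^0=1$) and is zero off the line. Let $B_\vu$ be the set of these functions.
\end{definition}

\begin{claim}\label{cla:lines}
$|B_\vu|\le|G|/4$.
\end{claim}

\begin{proof}
A first point $\va$ has $a_i-u_i\notin\{1,\ldots,L\}$ for some $i$, which leaves at most $|u_i|$ choices for $a_i$. So there are at most $\sum_i|u_i|L^{n-1}\le rL^{n-1}$ lines, and $|B_\vu|\le r^2L^{n-1}=|G|/4$.
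\end{proof}

\begin{lemma}[Spikes]\label{lem:spike}
Let $f$ be a form with no zero in $G$, and let $\vv\in G$ and $\vu\in U$ satisfy $|f(\vv)|<3^{-r}|f(\vu)|$. Then there is $g\in\mathrm{span}_\C(B_\vu)$ such that the function $g/f$ on $G$ satisfies
\[
(g/f)(\vv)=1\qquad\text{and}\qquad\|g/f\|^2<2.
\]
\end{lemma}

\begin{proof}
The polynomial $p(t)=f(\vv+t\vu)$ has degree $r$, leading coefficient $f(\vu)\ne0$ and constant term $f(\vv)\neq0$. The product of its roots is thus nonzero and has absolute value less than $3^{-r}$, so some root $\alpha$ has $0<|\alpha|<1/3$. Define
\[
g(\vv+t\vu)=\frac{\alpha\cdot p(t)}{\alpha-t}
\]
on the $\vu$-line through $\vv$, and $g=0$ elsewhere. The right hand side is a polynomial of degree $r-1$ in $t$, so $g\in\mathrm{span}_\C(B_\vu)$. On the line we have $g/f=\alpha/(\alpha-t)$. This equals $1$ at $t=0$, and at an integer $t\ne0$ its absolute value is at most $1/(3|t|-1)\le1/(2|t|)$. Hence
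\[
\|g/f\|^2\le1+2\sum_{t\ge1}\frac1{4t^2}=1+\frac{\pi^2}{12}<2.\qedhere
\]
\end{proof}

\section{The matrix of small algebraic circuits}\label{sec:matrix}

Let $k$ be the least positive integer with
\begin{equation}\label{eq:k}
(kd|G|)^{m+1}\le2^k,
\end{equation}
and put $E=kd|G|$. Then $k=O(m\log(md|G|))=\poly(n,s,r)$. To clear the denominators of the spikes, define for $\vv\in G$
\[
\Psi^*_\vv(\vy)=\prod_{\vw\in G\setminus\{\vv\}}\Psi(\vw,\vy).
\]

\begin{definition}[The matrix $A$]\label{def:matrix}
The integer matrix $A$ has a row for each $\row=(\vv_1,\ldots,\vv_k)\in G^k$, and a column for each choice of $\va\in\{1,\ldots,E\}^m$, $\vu\in U$ and $h_1,\ldots,h_k\in B_\vu$. The entry in this row and column is
\[
\prod_{i=1}^k\Psi^*_{\vv_i}(\va)\cdot h_i(\vv_i).
\]
We denote by $W\subseteq\C^{G^k}$ the complex span of the columns.
\end{definition}

\begin{lemma}[A small space that contains all products of spikes]\label{lem:matrix}\leavevmode
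\begin{enumerate}
\item $A$ has at most $2^{-k}|G|^k$ columns.
\item Let $f=\Psi(\vx,\vb)$, where $\vb\in\C^m$, have no zero in $G$. Let $\vu\in U$ and $g_1,\ldots,g_k\in\mathrm{span}_\C(B_\vu)$. Then the function $z(\vw_1,\ldots,\vw_k)=\prod_i g_i(\vw_i)/f(\vw_i)$ belongs to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Claim~\ref{cla:lines} there are at most $E^m\cdot|U|\cdot(|G|/4)^k$ columns, and $E^m|U|\le E^{m+1}\le2^k$ by \eqref{eq:k}.

For the second item we may assume that $g_1,\ldots,g_k\in B_\vu$, since $z$ is linear in each $g_i$. Consider the vector of polynomials
\[
Z(\vy)=\Big(\prod_{i=1}^k\Psi^*_{\vw_i}(\vy)\cdot g_i(\vw_i)\Big)_{(\vw_1,\ldots,\vw_k)\in G^k}.
\]
Its entries have degree less than $E$. By Lagrange interpolation in each variable, $Z(\vb)$ is a linear combination of the vectors $Z(\va)$ with $\va\in\{1,\ldots,E\}^m$, and these are columns of $A$. Finally, $\Psi^*_\vw(\vb)=c/f(\vw)$ for all $\vw\in G$, where $c=\prod_{\vw'\in G}f(\vw')\ne0$. Thus $z=c^{-k}Z(\vb)\in W$.
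\end{proof}

\section{Robust hitting sets}\label{sec:robust}

\begin{definition}[Leverage score]
Let $P$ be the orthogonal projection of $\C^{G^k}$ onto $W$. The leverage score of a row $\row$ is the diagonal entry $P_{\row,\row}=\|P\ve_\row\|^2$.
\end{definition}

\begin{theorem}[The row of least score is robust]\label{thm:robust}
Let $\row=(\vv_1,\ldots,\vv_k)$ be a row of smallest leverage score. Then for every $f\in V(n,s,r)$ and every $\vu\in U$,
\[
\max_i|f(\vv_i)|\ge3^{-r}|f(\vu)|.
\]
\end{theorem}

\begin{proof}
The $|G|^k$ scores sum to $\mathrm{trace}(P)=\dim W$, so the first item of Lemma~\ref{lem:matrix} gives $P_{\row,\row}\le2^{-k}$.

Both sides of the claimed inequality are continuous in $f$. By Lemma~\ref{lem:universal} we may therefore assume that $f=\Psi(\vx,\vb)$ and that $f$ has no zero in $G$. Suppose that $|f(\vv_i)|<3^{-r}|f(\vu)|$ for all $i$. Let $g_i$ be the function that Lemma~\ref{lem:spike} gives for $\vv_i$ and $\vu$, and let $z(\vw_1,\ldots,\vw_k)=\prod_i g_i(\vw_i)/f(\vw_i)$. Then $z(\row)=1$ and $\|z\|^2=\prod_i\|g_i/f\|^2<2^k$. The second item of Lemma~\ref{lem:matrix} says that $Pz=z$. By Cauchy--Schwarz,
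\[
1=|\langle z,\ve_\row\rangle|^2=|\langle z,P\ve_\row\rangle|^2\le\|z\|^2\cdot P_{\row,\row}<2^k\cdot2^{-k}=1,
\]
a contradiction.
\end{proof}

\section{Linear algebra in small space}\label{sec:space}

As usual, the read-only input tape and the write-only output tape do not count towards space. We rely on the following classical theorem. The problems in it belong to logspace-uniform $\mathsf{NC}$ \cite{Csa76,BCP83,Ber84}, and uniform depth can be simulated by space \cite{Bor77}.

\begin{theorem}[Arithmetic in polylogarithmic space]\label{thm:nc}
The sum and the product of a list of integers, and the coefficients of the characteristic polynomial of an integer matrix, can be computed in space $(\log N)^{O(1)}$, where $N$ is the bit length of the input.
\end{theorem}

Leverage scores can be read off characteristic polynomials. Let $M=AA^{\mathsf T}$, and let $M_\row$ be obtained from $M$ by deleting row and column $\row$.

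\begin{lemma}[Computing the scores]\label{lem:scores}
Let $\gamma t^\kappa$ be the nonzero term of lowest degree in $\det(tI+M)$, and let $\gamma_\row$ be the coefficient of $t^\kappa$ in $t\cdot\det(tI+M_\row)$. Then $\gamma>0$ and $P_{\row,\row}=1-\gamma_\row/\gamma$.
\end{lemma}

\begin{proof}
The matrix $M$ is positive semidefinite and has column space $W$. The number $\gamma$ is the product of its nonzero eigenvalues, so it is positive. Diagonalizing $M$ shows that $t(tI+M)^{-1}\to I-P$ as $t\to0^+$. By Cramer's rule,
\[
1-P_{\row,\row}=\lim_{t\to0^+}\frac{t\cdot\det(tI+M_\row)}{\det(tI+M)}.
\]
As this limit is finite, the numerator has no term of degree below $\kappa$, and the limit equals $\gamma_\row/\gamma$.
\end{proof}

\section{Constructing the hitting set in \texorpdfstring{$\PSPACE$}{PSPACE}}\label{sec:main}

\begin{algorithm}[H]
\caption{Finding the row of least leverage score}\label{alg:main}
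\begin{algorithmic}[1]
\Require $n,s,r$ in unary
\State Construct $\Psi$ (Lemma~\ref{lem:universal}) and compute $k$ from \eqref{eq:k}.
\State Let $A$ be the matrix of Definition~\ref{def:matrix}, and let $M=AA^{\mathsf T}$.
\State Find the first row $\row=(\vv_1,\ldots,\vv_k)$ that maximizes the integer $\gamma_\row$ of Lemma~\ref{lem:scores}.
\State Return $\cH=\{\vv_1/L,\ldots,\vv_k/L\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
Algorithm~\ref{alg:main} can be run in space $\poly(n,s,r)$. It returns a set $\cH\subseteq\{\frac1{4r^2},\frac2{4r^2},\ldots,1\}^n$ of size $\poly(n,s,r)$ such that every $f\in V(n,s,r)$ satisfies
\[
\max_{\vv\in\cH}|f(\vv)|\ge(33nr)^{-r}\cdot\|f\|_1.
\]
In particular, $\cH$ hits $V(n,s,r)$.
\end{theorem}

\begin{proof}
The size of $\cH$ is at most $k=\poly(n,s,r)$.

\paragraph{The output is robust:}
By Lemma~\ref{lem:scores} the chosen row has the smallest leverage score. Let $f\in V(n,s,r)$ and take $\vu$ from Lemma~\ref{lem:polar}. Homogeneity, Theorem~\ref{thm:robust} and the bound $r!\ge(r/e)^r$ give
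\[
\max_i|f(\vv_i/L)|\ge\frac{|f(\vu)|}{(3L)^r}\ge\frac{r!}{(12nr^2)^r}\cdot\|f\|_1\ge(12e\cdot nr)^{-r}\cdot\|f\|_1,
\]
and $12e<33$.

\paragraph{Complexity:}
We arrange the computation as a chain of $\sigma+O(1)$ stages, each of which appends new data to the output of the previous one. The first stage lists the pairs $(\vw,\va)\in G\times\{1,\ldots,E\}^m$ and the tables of the functions in the sets $B_\vu$. The next stages evaluate $\Psi$ at all of these pairs, one binary operation per stage. A constant number of further stages compute $A$, then $M$, then the characteristic polynomials of $-M$ and of all the $-M_\row$, and finally the row to be returned.

Every gate of $\Psi$ takes values of absolute value at most $E^d$ on these pairs, and $A$ has $|G|^k$ rows and fewer columns. So every string in the chain has length $2^{\poly(n,s,r)}$, and by Theorem~\ref{thm:nc} each stage runs in space $\poly(n,s,r)$. The strings are never stored: when a stage needs an input bit, it reruns the previous stage until that bit is produced. This takes one work tape and one position counter per stage, for a total of $\poly(n,s,r)$ space.
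\end{proof}

\begin{remark}[The statement of Forbes and Shpilka]\label{rem:compare}
Theorem 7.1 of \cite{FS18} guarantees $\max_{\vv\in\cH}|f(\vv)|\ge\varepsilon\|f\|_2$ for
\[
\varepsilon=\tfrac14\cdot(C_{CW}\cdot nr)^{-r}\cdot(32nr^2)^{-n},
\]
where $C_{CW}$ is the unspecified constant in the Carbery--Wright inequality. For real $f$, the norm $\|f\|_2$ is the $L_2$ norm under the uniform probability measure on $[-1,1]^n$. For complex $f$ it is the sum of the $L_2$ norms of the real and imaginary parts of $f$, where the real and imaginary parts of each variable range over $[-1,1]$. In both cases $\|f\|_2\le2\cdot2^{r/2}\|f\|_1$, as each variable has absolute value at most $\sqrt2$. So Theorem~\ref{thm:main} gives their guarantee with
\[
\varepsilon=\tfrac12\cdot(47nr)^{-r}.
\]
This is larger than their value when $C_{CW}\ge47$, which may be assumed since that constant can always be increased. For a smaller $C_{CW}$, multiply the points of $\cH$ by the constant $\lceil47/C_{CW}\rceil$.

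Their theorem is phrased for the closure of the forms computed by Raz's universal circuit \cite{Raz10}. These forms have circuits of some size $s'=\poly(n,s,r)$, so running Algorithm~\ref{alg:main} with $s'$ in place of $s$ covers that closure.\footnote{It does not matter whether the closure is read in the Euclidean or the Zariski topology, as the two agree for the image of a complex polynomial map. Our proof uses only Euclidean limits.}
\end{remark}

\begin{remark}[Polynomials that are not homogeneous]\label{rem:nonhom}
Let $f\neq0$ have degree at most $r$ and be a limit of arbitrary polynomials $f_j$ with circuits of size $s$. Write $f^{(i)}$ for the homogeneous part of degree $i$. Then $F=\sum_{i\le r}x_0^{r-i}f^{(i)}$ is the limit of the homogeneous polynomials $\sum_{i\le r}x_0^{r-i}f_j^{(i)}$, which have circuits of size $s'=\poly(s,r)$. Hence the set constructed for $V(n+1,s',r)$ contains a point $(v_0,\vv)$ with $F(v_0,\vv)\ne0$. Since $v_0>0$ and $F(v_0,\vv)=v_0^rf(\vv/v_0)$, the points $\vv/v_0$ hit every such $f$.
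\end{remark}

\end{document}
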